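\documentclass[a4paper,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{Weighted Polyboxes and Uniform Covers of Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{pr}{\sc Proposition}[section]
\newtheorem{ex}[pr]{\sc Example}
\newtheorem{lemat}[pr]{\sc Lemma}
\newtheorem{tw}[pr]{\sc Theorem}
\newtheorem{wn}[pr]{\sc Corollary}
\newtheorem{uw}{\sc Remark}[section]
\def\proof{\noindent\textit{Proof.\,\,\,}}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
A proper box in $X_1\times\cdots\times X_d$ is a product of non-empty proper subsets of the finite sets $X_i$. A family of proper boxes is a $t$-fold cover if every point lies in exactly $t$ of its members, and it is a uniform cover if this holds for some $t\geq 1$. In 2002, Alon, Bohman, Holzman and Kleitman proved that a partition into proper boxes has at least $2^d$ members. Their argument applies to every odd $t$. Leader, Mili\'cevi\'c and Tan asked whether the bound $2^d$ holds for all uniform covers. We show that it does not: there is $\varepsilon>0$ such that, for all large $d$, the set $\{1,2,3\}^d$ has a uniform cover by at most $(2-\varepsilon)^d$ distinct proper boxes. Moreover, there is a power of two $t_0$ such that, for every fixed multiple $t$ of $t_0$, the bound fails for $t$-fold covers in all large dimensions. The case $t=2$ remains open.
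\end{abstract}

\section{Introduction}

A {\it $d$-box} is a product $X_1\times\cdots\times X_d$ of finite sets, each with at least two elements. A {\it proper box} in it is a set $B_1\times\cdots\times B_d$, where $\emptyset\neq B_i\subsetneq X_i$ for every $i\in[d]=\{1,\ldots,d\}$. A finite family of proper boxes, with repetitions allowed, is a {\it $t$-fold cover} if each point of the $d$-box belongs to exactly $t$ of them. It is a {\it uniform cover} if it is a $t$-fold cover for some $t\geq 1$.

Cutting every side in two gives a partition into $2^d$ proper boxes. In 1999, Kearnes and Kiss \cite{KK} asked whether fewer boxes can suffice. Alon, Bohman, Holzman and Kleitman \cite{ABHK} showed that they cannot, by a parity argument which works for $t$-fold covers whenever $t$ is odd. Partitions with exactly $2^d$ members were characterized by Grytczuk, Kisielewicz and Przes\l awski \cite{GKP}. They describe the local structure of cube tilings of $\mathbb R^d$ (see \cite{KP,K}). In 2018, Leader, Mili\'cevi\'c and Tan \cite[Question 4]{LMT} asked whether every uniform cover of a $d$-box has at least $2^d$ members.

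Later work concentrated on $t=2$. Buci\'c, Lidick\'y, Long and Wagner \cite{BLLW} found double covers of $\{1,2,3\}^3$ and $\{1,2,3\}^4$ with $11$ and $21$ boxes. Charton, Ellenberg, Wagner and Williamson \cite{CEWW} searched for small double covers by machine learning. In 2026, White \cite{W} obtained new bounds for double covers of the same boxes, in part by refining the parity argument. As far as we know, no uniform cover with fewer than $2^d$ members has been found, for any $d$-box and any multiplicity.

We answer the question of Leader, Mili\'cevi\'c and Tan in the negative.

\begin{tw}\label{main}
There is $\varepsilon>0$ such that, for all sufficiently large $d$, every $d$-box whose sides have at least three elements has a uniform cover by at most $(2-\varepsilon)^d$ pairwise distinct proper boxes.
\end{tw}

Some assumption on the sides is needed, since the only proper boxes in $\{1,2\}^d$ are points. The base of the exponent cannot be less than $9/5$ for $\{1,2,3\}^d$ (Proposition \ref{low3}). An exponential saving also forces the multiplicity to grow with $d$ (Proposition \ref{low2}). However, the bound $2^d$ fails already for fixed multiplicities.

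\begin{tw}\label{fixed}
There are constants $C,\kappa>0$ with the following property. If $2^s$ divides $t$ and $d$ is sufficiently large in terms of $t$, then every $d$-box whose sides have at least three elements has a $t$-fold cover by at most $C2^{d-\kappa s}$ pairwise distinct proper boxes.
\end{tw}

Thus the bound $2^d$ is true for odd $t$, and false for all $t$ divisible by a certain power of two. That power is very large, and we do not decide the case $t=2$.

Our terminology comes from Kisielewicz's work on Keller's conjecture \cite{K}, which builds on \cite{GKP,KP}. There a partition is cut into slices and cylinders, and one asks in how many ways the resulting sets, called polyboxes, can be assembled from words. Twin pairs are the basic source of freedom, while the number of words is an invariant, called the box number. We ask the same question about functions in place of sets. We use the freedom rather than the rigidity, and the rigidity theorem of \cite{K} is not needed. A twin pair with weights $1$ and $2$ can be exchanged for two overlapping words of weight $1$. This exchange does not change the number of words. But when it is available in many positions at once, half of the words can be discarded, and the error is confined to one small box. We then repair the errors with the help of new coordinates.

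The use of new coordinates to remove defects of a cover is familiar from the work of Gruslys, Leader and Tan on tilings \cite{GLT}, and the proof in Section 4 is in that spirit. The lower bounds in Section 5 are variations on the argument of \cite{ABHK}.

The paper is arranged as follows. Section 2 introduces weighted polyboxes and states the key result, Theorem \ref{key}. In Section 3 we construct double covers which consist almost entirely of weighted twin pairs. Theorem \ref{key} is proved in Section 4. In Section 5 we deduce Theorems \ref{main} and \ref{fixed} and give the lower bounds.

\section{Basic notions}

Until Section 5 we work in the powers of $X=\{1,2,3\}$. Sets are identified with their indicator functions.

\subsection{Letters, words and simple partitions}

The six non-empty proper subsets of $X$ are called {\it letters}:
$$
x=\{1\},\quad y=\{2\},\quad z=\{3\},\quad a=x+z,\quad b=y+z,\quad c=x+y.
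$$
We denote by $e$ the constant function $1$ on $X$. It is not a letter. The letters form three {\it complementary pairs}:
$$
e=x+b=y+a=z+c.
$$
If $f$ and $g$ are functions on $X^d$ and $X^{d'}$, then $fg$ denotes their tensor product, which is a function on $X^{d+d'}$. Powers are tensor powers. Pointwise products of functions do not occur in the paper. Numbers are regarded as functions on the one-point set $X^0$.

A {\it word} of length $d$ is a product $w=w_1\ldots w_d$ of letters. Thus words are the proper boxes in $X^d$, and a $t$-fold cover of $X^d$ is a representation of $te^d$ as a sum of words.

Choose a complementary pair in each of the $d$ positions and expand $e^d$. The resulting family of $2^d$ words is a {\it simple partition}. There are $3^d$ simple partitions of $X^d$, and every word belongs to exactly one of them. In particular,
\begin{equation}\label{compl}
e^d-w\ \text{ is a sum of $2^d-1$ words, for every word $w$ of length $d$.}
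\end{equation}

\subsection{Weighted polyboxes and box numbers}

A {\it weighted polybox} in dimension $d$ is a function $f\colon X^d\to\{0,1,2,\ldots\}$. Its {\it box number} $|f|_0$ is the least number of words, counted with repetitions, whose sum is $f$. It is finite because every point is a word. Since $e=c+z$, we have $|fe|_0\leq 2|f|_0$. Therefore the sequence below is non-increasing, and we may define the {\it stable box number}
$$
\|f\|=\lim_{r\to\infty}\frac{|fe^r|_0}{2^{d+r}}.
$$
Permuting the positions changes neither $|f|_0$ nor $\|f\|$. Moreover, $\|fe\|=\|f\|$. For a positive integer $t$, the number $\|t\|=\|te^d\|$ is the limit, as $r\to\infty$, of the least size of a $t$-fold cover of $X^r$ divided by $2^r$.

\begin{lemat}\label{norm}
Let $f$ and $g$ be weighted polyboxes, where $f$ has dimension $d$. Then
$$
\|f\|\leq 2^{-d}|f|_0,\qquad \|fg\|\leq\|f\|\,\|g\|,\qquad \|f+g\|\leq\|f\|+\|g\|,
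$$
the last inequality under the assumption that $g$ also has dimension $d$.
\end{lemat}

\proof The first inequality holds because the sequence defining $\|f\|$ is non-increasing. The other two follow by passing to the limit in
$$
|fge^{2r}|_0\leq|fe^r|_0\,|ge^r|_0\qquad\text{and}\qquad |(f+g)e^r|_0\leq|fe^r|_0+|ge^r|_0.
$$
\qed

We use this lemma without further reference.

\subsection{Twin pairs and forks}

Two words are a {\it twin pair} if they have complementary letters in one position and agree in all the others. The weighted form of this notion comes from the identity
\begin{equation}\label{v}
v:=c+2z=a+b.
\end{equation}
A {\it fork} is a product in which one factor is $v$ and all the other factors are letters. By (\ref{v}), a fork can be written in two ways: as a twin pair taken with weights $1$ and $2$, or as a sum of two overlapping words. The first form will be used to produce forks, and the second to save words.

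\subsection{Key result in proving Theorems \ref{main} and \ref{fixed}}

Both theorems follow from the next statement, which is proved in Section 4.

\begin{tw}\label{key}
There is a power of two $T$ such that $\|T\|<1$.
\end{tw}

\section{Double covers with many forks}

We first construct double covers which have arbitrarily many forks but only one term more than a simple partition. Here a fork counts as two terms, and a word of weight $2$ counts as one.

\begin{lemat}\label{tree}
For arbitrarily large $p$ there is $d$ such that
$$
2e^d=V+2W,
$$
where $V$ is a sum of $p$ forks and $W$ is a sum of $2^d+1-2p$ words.
\end{lemat}

\proof Call a pair $(d,p)$ {\it admissible} if
\begin{equation}\label{adm}
2e^d=u^1+\cdots+u^p+2U,
\end{equation}
where $u^1,\ldots,u^p$ are words and $U$ is a sum of $2^d+1-p$ words. The pair $(1,3)$ is admissible, as $2e=a+b+c$.

Let $(d,p)$ be admissible. We add $p$ new positions, one for each word $u^i$, and cut $X^{d+p}$ into slices:
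$$
2e^{d+p}=\sum_{w\in\{c,z\}^p}2e^d\,w.
$$
Put $z^{(i)}=c^{i-1}zc^{p-i}$ for $i\in[p]$. In the slice $w=c^p$ we represent $2e^d$ by (\ref{adm}). In the slice $w=z^{(i)}$ we take twice the simple partition which contains $u^i$. In each of the remaining $2^p-1-p$ slices we take twice an arbitrary simple partition. By (\ref{v}),
$$
u^ic^p+2u^iz^{(i)}=u^ic^{i-1}vc^{p-i},
$$
which is a fork. All the other words have weight $2$, and their number is
$$
(2^d+1-p)+p(2^d-1)+(2^p-1-p)2^d=2^{d+p}+1-2p.
$$
This is the required representation, with $p$ forks in dimension $d+p$.

Replacing $v$ by $a+b$ in each fork, we see that $(d+p,2p)$ is admissible. Hence the construction can be repeated, and $p$ doubles each time.
\qed

\begin{ex}
{\rm The first step of the construction gives
$$
2e^4=avcc+bcvc+cccv+2W,
$$
where $W$ is a sum of $11$ words. This is a double cover of $X^4$ by six words of weight $1$ and eleven words of weight $2$.}
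\end{ex}

The forks in Lemma \ref{tree} form only a small part of the cover. Applying the lemma repeatedly to the words of weight $2$, we can make them almost all of it.

\begin{lemat}\label{forks}
For every $\delta>0$ there is $d$ such that
$$
2e^d=V+2W,
$$
where $V$ is a sum of at most $(1+\delta)2^{d-1}$ forks and $W$ is a sum of at most $\delta 2^d$ words.
\end{lemat}

\proof Let $2e^{h}=V_0+2W_0$ be a representation from Lemma \ref{tree} with $p$ forks, where $1/(2p-1)\leq\delta$. Then $W_0$ is a sum of $\lambda2^h$ words, where
$$
\lambda=1-\frac{2p-1}{2^h}\in[0,1).
$$
By induction on $N$,
$$
2e^{Nh}=\sum_{j=0}^{N-1}W_0^j\,V_0\,e^{(N-1-j)h}+2W_0^N.
$$
Let $d=Nh$, let $V$ be the sum over $j$, and let $W=W_0^N$. Writing $e=c+z$, we represent $V$ as a sum of at most
$$
\sum_{j=0}^{N-1}(\lambda2^h)^j\,p\,2^{(N-1-j)h}\leq\frac{p\,2^{d-h}}{1-\lambda}=\frac{2p}{2p-1}\,2^{d-1}\leq(1+\delta)2^{d-1}
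$$
forks. The function $W$ is a sum of $\lambda^N2^d$ words, so it suffices to take $N$ with $\lambda^N\leq\delta$.
\qed

It follows that weights which are powers of two do not increase the stable box number.

\begin{wn}\label{free}
We have $\|2\|\leq 1$. Consequently, $\|2^jf\|\leq\|f\|$ for every weighted polybox $f$ and every $j\geq 0$. More generally, $\|mf\|\leq\ell\,\|f\|$ for every integer $m$ with $0\leq m<2^\ell$.
\end{wn}

\proof Each fork is a sum of two words, so Lemma \ref{forks} gives $|2e^d|_0\leq(1+3\delta)2^d$. As $\delta$ is arbitrary, $\|2\|\leq1$. Then $\|2^jf\|\leq\|2\|^j\|f\|\leq\|f\|$. The last assertion follows from the binary expansion of $m$.
\qed

\section{Weighted polyboxes with small box numbers}

Throughout this section,
$$
R=2^{60}.
$$
By (\ref{v}), we have
\begin{equation}\label{vk}
v^k=\sum_{w\in\{c,z\}^k}2^{\nu(w)}\,w,
\end{equation}
where $\nu(w)$ is the number of letters $z$ in $w$. So $v^k$ is a simple partition with weights, in which the word $c^k$ has weight $1$. We show that raising this single weight to $R$ saves a third of the words.

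\begin{lemat}\label{seed}
For every $k\geq 40$,
$$
\|v^k+(R-1)c^k\|\leq\frac23.
$$
\end{lemat}

\proof Let $O$ be the sum of the $2^{k-1}$ words in $\{a,b\}^k$ which contain an odd number of letters $b$. Then $(a+b)^k-(a-b)^k=2O$. Since $a+b=v$ and $a-b=x-y$, we get
$$
v^k+(R-1)c^k=2O+H,\qquad\text{where}\quad H=(R-1)c^k+(x-y)^k.
$$
By Corollary \ref{free}, $\|2O\|\leq 1/2$. It remains to show that $H$ is a weighted polybox with $\|H\|\leq1/6$.

We start from the identity $(x-y)^2=cc-2xy-2yx$. Its twentieth power gives
$$
(x-y)^{40}=\sum_{j=1}^{3^{20}}\epsilon_jm_jw^j,
$$
where $\epsilon_j=\pm1$, $w^j\in\{x,y,c\}^{40}$, each $m_j$ is a power of two, and $\sum_j m_j=5^{20}<R$. For every $w\in\{x,y,c\}^{40}$ we have
$$
c^{40}-w=\sum_{i=1}^{40}w_1\ldots w_{i-1}(c-w_i)c^{40-i},
$$
and $c-w_i$ is $y$, $x$ or $0$. Hence $c^{40}-w$ is a sum of at most $40$ words.

For $\sigma=\pm1$ put $H_\sigma=(R-1)c^{40}+\sigma(x-y)^{40}$. Then
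$$
H_\sigma=\sum_{j\colon\epsilon_j=\sigma}m_jw^j+\sum_{j\colon\epsilon_j=-\sigma}m_j(c^{40}-w^j)+m\,c^{40},
$$
where $m=R-1-\sum_{j\colon\epsilon_j=-\sigma}m_j$. We have $0\leq m<2^{60}$. Thus $H_\sigma$ is a weighted polybox and, by Corollary \ref{free},
$$
\|H_\sigma\|\leq\frac{40\cdot3^{20}+60}{2^{40}}<0.13<\frac16.
$$

Finally, we expand $c=x+y$ and $x-y$ in the last $k-40$ positions of $H$. This gives
$$
H=\sum_{u\in\{x,y\}^{k-40}}H_{\sigma(u)}\,u,
$$
where $\sigma(u)=1$ if $u$ contains an even number of letters $y$, and $\sigma(u)=-1$ otherwise. There are $2^{k-40}$ terms, and each has stable box number at most $\frac16\,2^{-(k-40)}$. Therefore $\|H\|\leq1/6$.
\qed

We now combine Lemmas \ref{forks} and \ref{seed}. The result is a constant function split into two parts $F$ and $G$, where $F$ is negligible, and where multiplying $F$ by $R$ makes the whole sum cheap.

\begin{lemat}\label{block}
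For every $k\geq40$ and $\eta>0$ there are $D$ and weighted polyboxes $F,G$ in dimension $D$ such that $F+G=2^ke^D$ and
$$
\|F\|\leq2^{-k}+\eta,\qquad\|G\|\leq1+\eta,\qquad\|G+RF\|\leq\frac23+\eta.
$$
\end{lemat}

\proof Let $\delta>0$, and let $2e^d=V+2W$ be as in Lemma \ref{forks}, with $p\leq(1+\delta)2^{d-1}$ forks. Then $\|V\|\leq1+\delta$ and, by Corollary \ref{free}, $\|2W\|\leq\delta$. Put $D=kd$. We have
$$
2^ke^D=(V+2W)^k=V^k+Z,
$$
where $Z$ is the sum of the products which contain at least one factor $2W$. Hence
$$
\|Z\|\leq(1+2\delta)^k-(1+\delta)^k.
$$

The function $V^k$ is a sum of $p^k$ terms. Up to a permutation of the positions, which depends on the term, each of them has the form $v^kw$, where $w$ is a word of length $D-k$. For a function $g$ on $X^k$, let $L(g)$ be the function obtained from this sum by replacing $v^k$ with $g$ in every term. The map $L$ is linear and $L(v^k)=V^k$. If $g$ is a weighted polybox, then so is $L(g)$, and
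\begin{equation}\label{L}
\|L(g)\|\leq p^k\,2^{-(D-k)}\|g\|\leq(1+\delta)^k\|g\|.
\end{equation}

Define
$$
F=L(c^k),\qquad G=L(v^k-c^k)+Z.
$$
Then $F+G=2^ke^D$ and $G+RF=L(v^k+(R-1)c^k)+Z$. We have $\|c^k\|\leq2^{-k}$. By (\ref{vk}) and Corollary \ref{free}, $v^k-c^k$ is a weighted polybox with $\|v^k-c^k\|\leq1$. By Lemma \ref{seed}, $\|v^k+(R-1)c^k\|\leq2/3$. The three required inequalities now follow from (\ref{L}) if $\delta$ is small enough in terms of $k$ and $\eta$.
\qed

The function $G+RF$ is not constant, so we must find the additional weight on $F$. We take an $R$-fold cover in a separate set of positions and give each of its words its own copy of $X^D$. Over the part $F$ of that copy, this word receives the whole weight $R$.

\medskip
\noindent{\it Proof of Theorem \ref{key}.} By Corollary \ref{free}, $\|R\|\leq1$. Hence there are $h$ and words $u^1,\ldots,u^n$ of length $h$ such that
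\begin{equation}\label{sel}
Re^h=u^1+\cdots+u^n\qquad\text{and}\qquad n\leq\frac54\,2^h.
\end{equation}
Having fixed $n$, choose $k\geq40$ so large that
\begin{equation}\label{k}
(1+2^{-k})^n<\frac76.
\end{equation}
Let $\eta>0$, and let $D,F,G$ be given by Lemma \ref{block}. Put $T=R\,2^{kn}$. This is a power of two which does not depend on $\eta$.

For $I\subseteq[n]$ let $P_I$ be the product of $n$ factors in which the $i$th factor is $F$ if $i\in I$, and $G$ otherwise. Then
\begin{equation}\label{expand}
Te^{h+nD}=Re^h(F+G)^n=\sum_{I\subseteq[n]}Re^hP_I.
\end{equation}
We claim that
\begin{equation}\label{id}
\begin{split}
Te^{h+nD}={}&\sum_{i=1}^nu^i\,G^{i-1}(G+RF)G^{n-i}\\
&+\sum_{i=1}^nR(e^h-u^i)P_{\{i\}}+\sum_{|I|\geq2}Re^hP_I.
\end{split}
\end{equation}
Indeed, the $i$th term of the first sum equals $u^iP_\emptyset+Ru^iP_{\{i\}}$. By (\ref{sel}), the functions $u^iP_\emptyset$ add up to $Re^hP_\emptyset$. The function $Ru^iP_{\{i\}}$ and the $i$th term of the second sum add up to $Re^hP_{\{i\}}$. So the right-hand sides of (\ref{expand}) and (\ref{id}) are equal.

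Every term in (\ref{id}) is a weighted polybox. By (\ref{compl}) and Corollary \ref{free},
$$
\|R(e^h-u^i)\|\leq1\qquad\text{and}\qquad\|Re^h\|\leq1.
$$
Write $\varphi=2^{-k}+\eta$ and $\gamma=1+\eta$, so that $\|P_I\|\leq\varphi^{|I|}\gamma^{n-|I|}$. The second and third sums in (\ref{id}) contain one term for each non-empty $I\subseteq[n]$. Therefore
$$
\|T\|\leq n2^{-h}\Bigl(\frac23+\eta\Bigr)\gamma^{n-1}+(\gamma+\varphi)^n-\gamma^n.
$$
Letting $\eta\to0$ and using (\ref{sel}) and (\ref{k}), we obtain
$$
\|T\|\leq\frac54\cdot\frac23+(1+2^{-k})^n-1<\frac56+\frac16=1.
$$
\qed

\section{Uniform covers of $d$-boxes}

We first pass from stable box numbers to covers by distinct boxes.

\begin{lemat}\label{pass}
Let $\|t\|<\alpha$. For all sufficiently large $d$, every $d$-box whose sides have at least three elements has a $t$-fold cover by at most $\alpha2^d$ pairwise distinct proper boxes.
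\end{lemat}

\proof By the definition of $\|t\|$, there are $h$ and words $w^1,\ldots,w^m$ such that $te^h=w^1+\cdots+w^m$ and $m\leq\alpha2^h$. Let $d=h+r$, where $3^r\geq m$, and choose different simple partitions $Q_1,\ldots,Q_m$ of $X^r$. No two of them have a word in common. Hence the words $w^ju$, where $j\in[m]$ and $u\in Q_j$, are pairwise distinct. They form a $t$-fold cover of $X^d$ with $m2^r\leq\alpha2^d$ members.

For a $d$-box $X_1\times\cdots\times X_d$ with all $|X_i|\geq3$, choose surjections $X_i\to X$ and take preimages of the boxes. The preimages are distinct proper boxes, and they form a $t$-fold cover.
\qed

By Theorem \ref{key}, we may fix $T=2^{s_0}$ and $\theta$ with $\|T\|<\theta<1$.

\medskip
\noindent{\it Proof of Theorem \ref{main}.} By Lemma \ref{pass}, for some $h$ there is a $T$-fold cover of $X^h$ by at most $\theta2^h$ distinct words. Write $d=jh+r$, where $0\leq r<h$. The product of $j$ copies of this cover and a simple partition of $X^r$ is a $T^j$-fold cover of $X^d$ by distinct words. It has at most
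$$
\theta^j2^d\leq\theta^{-1}\bigl(2\theta^{1/h}\bigr)^d
$$
members. This is at most $(2-\varepsilon)^d$ for all large $d$, provided that $0<\varepsilon<2-2\theta^{1/h}$. For other $d$-boxes we take preimages, as in Lemma \ref{pass}.
\qed

\noindent{\it Proof of Theorem \ref{fixed}.} Define $\kappa>0$ by $2^{-\kappa}=\theta^{1/s_0}$. By Corollary \ref{free}, for every $j\geq0$,
$$
\|2^j\|\leq\|T\|^{\lfloor j/s_0\rfloor}\leq\theta^{-1}2^{-\kappa j}.
$$
If $2^s$ divides $t$, then $t$ is a sum of distinct powers $2^j$ with $j\geq s$. Hence
$$
\|t\|\leq\sum_{j\geq s}\theta^{-1}2^{-\kappa j}=\frac{2^{-\kappa s}}{\theta(1-2^{-\kappa})}.
$$
It remains to apply Lemma \ref{pass} with $\alpha=C2^{-\kappa s}$, for any $C>1/(\theta(1-2^{-\kappa}))$.
\qed

We turn to lower bounds. For a function $\phi_i$ on $X_i$ and a set $A\subseteq X_i$, write $\phi_i(A)=\sum_{\xi\in A}\phi_i(\xi)$. Suppose that $\phi_1,\ldots,\phi_d$ take values in a commutative ring and $\phi_i(X_i)=1$ for every $i$. If $B^1,\ldots,B^m$ is a $t$-fold cover, then summing $\phi_1(\xi_1)\cdots\phi_d(\xi_d)$ over the points of all its members gives
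\begin{equation}\label{phi}
\sum_{j=1}^m\ \prod_{i=1}^d\phi_i(B^j_i)=t.
\end{equation}
With values modulo $2$, this is the argument of \cite{ABHK}, which also underlies the equicomplementary realization used in \cite{K}. The next proposition applies it modulo a higher power of two. For double covers, compare \cite{W}.

\begin{pr}\label{low2}
Let $2^s$ be the largest power of two which divides $t$. Every $t$-fold cover of a $d$-box has at least
$$
2^d\Big/\sum_{j=0}^s\binom{d+j-1}{j}2^{-j}\ \geq\ 2^d\Big/\binom{d+s}{s}
$$
members.
\end{pr}

\proof Choose the functions $\phi_i\colon X_i\to\mathbb Z/2^{s+1}\mathbb Z$ independently and uniformly, subject to $\phi_i(X_i)=1$. Let $\emptyset\neq A\subsetneq X_i$. Adding a residue at a point of $A$ and subtracting it at a point outside $A$ preserves the distribution of $\phi_i$. So $\phi_i(A)$ is uniformly distributed, and for $0\leq j\leq s$ it has $2$-adic valuation $j$ with probability $2^{-j-1}$.

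A product in (\ref{phi}) is non-zero exactly when the valuations of its factors add up to at most $s$. This happens with probability
$$
2^{-d}\sum_{j=0}^s\binom{d+j-1}{j}2^{-j}.
$$
Since $t\not\equiv0\pmod{2^{s+1}}$, at least one of the $m$ products is always non-zero. The union bound gives the first estimate. The second follows from $\sum_{j=0}^s\binom{d+j-1}{j}=\binom{d+s}{s}$.
\qed

In particular, the multiplicity of a cover with at most $(2-\varepsilon)^d$ members must be divisible by $2^s$ for some $s$ at least proportional to $d$. The covers in the proof of Theorem \ref{main} have multiplicity $2^{O(d)}$, so their multiplicity is optimal up to the constant in the exponent.

\begin{pr}\label{low3}
Every uniform cover of $\{1,2,3\}^d$ has at least $(9/5)^d$ members.
\end{pr}

\proof Choose integer vectors $\phi_1,\ldots,\phi_d$ independently. Each of $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ is taken with probability $2/9$, and each of $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$ with probability $1/9$. A one-element set $A$ satisfies $\phi_i(A)=0$ for two vectors of the first kind and none of the second. A two-element set does so for one vector of the first kind and two of the second. In both cases the probability is $4/9$. Thus each product in (\ref{phi}) is non-zero with probability $(5/9)^d$. At least one of them is always non-zero, and so $m(5/9)^d\geq1$.
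\qed

\begin{uw}
{\rm Two questions are left open. The first is the case of small even $t$, and above all of $t=2$. By Corollary \ref{free} and Proposition \ref{low2}, the least size of a double cover of $\{1,2,3\}^d$ lies between $2^{d+1}/(d+2)$ and $(1+o(1))2^d$. Our construction cannot go below $2^d$ here, because the saving in Lemma \ref{seed} comes from words of which many pass through one point. The second question is the correct base of the exponent in Theorem \ref{main}. For $\{1,2,3\}^d$ it lies in the interval $[9/5,2)$. We have not tried to optimize the constants, and the value of $\varepsilon$ given by the proof is extremely small.}
\end{uw}

\end{document}
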